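\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\title{Hyperbolic vacuum foam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single hyperbolically expanding wormhole does not hide a cosmological constant, since both of its sides still inflate. We show that a network of such throats can. For every $\Lambda>0$ we construct exact solutions of Einstein's equations made of de Sitter cells joined by throats with $p_s=-\sigma>0$. They are static, causally geodesically complete and free of horizons. Their volume grows like that of flat three-space, and low-energy scalar particles obey the Minkowski dispersion relation up to a relative error $O(E^2/\Lambda)$. In an explicit example all throats have the same curvature radius $b$, and $\Lambda b^2=3(1-1/\sqrt5)$. Conversely, foams of convex cells which neither inflate nor lose a throat are static Voronoi decompositions of hyperbolic three-manifolds. Exact time-dependent solutions show that cells with arbitrarily assigned expansion rates below $\sqrt{\Lambda/3}$ in magnitude can relax to the static foam, and also that this foam is unstable.
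\end{abstract}

\section{Introduction}

Vacuum energy gravitates as a cosmological constant $\Lambda$, and the value suggested by field theory exceeds the observed one by some 120 orders of magnitude. Carlip \cite{C1} proposed that $\Lambda$ really is Planckian, but is concealed by Wheeler's spacetime foam \cite{JW}. He constructed initial data with vanishing average expansion and argued that a suitable slicing preserves this property for a short time. Such data typically evolve to singularities \cite{C1,BP}. Wang and Unruh \cite{WU} objected that the test must be made with freely falling observers and with the wavelengths of fields, and argued that a positive $\Lambda$ fails it (see \cite{C2} for the reply). Stationary quantum states were later found in a spherically symmetric midisuperspace \cite{C3}. We know of no classical solution in which a foam hides a positive $\Lambda$ for all time. The Einstein static universe does not qualify, because for a Planckian $\Lambda$ the whole of it has Planck size.

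Thin-shell wormholes \cite{MV} are the simplest models of foam \cite{RS}. Culetu \cite{HC} gave the throat the domain wall equation of state $p_s=-\sigma$ \cite{IS}, where $\sigma<0$ is the surface energy density and $p_s$ the surface pressure. He found that a spherical throat between two de Sitter (dS) spaces moves according to
\begin{equation}
R(\tau)=b\cosh\frac{\tau}{b},\qquad b^2(\chi^2+\kappa^2)=1,\qquad \chi^2=\frac{\Lambda}{3},\quad \kappa=-2\pi\sigma ,
\label{one}
\end{equation}
with $\sigma$ a constant of integration. Taking $b$ to be the Planck length, he interpreted this as a hidden Planckian $\Lambda$. Each side of that wormhole, however, contains more than half of dS space, where $\Lambda$ is fully visible.

In this paper we keep the same matter model, drop spherical symmetry and allow any number of throats. We obtain exact static solutions (Theorem 1), prove that they exhaust a natural class of non-inflating foams (Theorem 2), and show that suitable periodic ones hide $\Lambda$ for all time, by the tests of Wang and Unruh (Theorems 3 and 4). The throats carry negative energy, so Carlip's question for the pure vacuum equations is not settled here.

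The closest constructions known to us are the brane junctions and brane crystals in anti-de Sitter space of Cs\'aki and Shirman \cite{CS} and Kaloper \cite{NK}, from which we borrow the use of a piecewise smooth conformal factor. Wall lattices supported by further fields appear in \cite{MD}, and long waves on prescribed foam geometries were studied in \cite{BK}.

We use units $G=c=\hbar=1$ and signature $(-+++)$.

\section{Equation of motion of the throats}

We first recall why a throat is hyperbolic even when no symmetry is assumed (compare \cite{CFHH}). Write dS space as the hyperboloid $Z\cdot Z=\chi^{-2}$ in $\R^{4,1}$. Join two of its regions along a timelike hypersurface with metric $h_{ij}$ and stress tensor $S_{ij}=-\sigma h_{ij}$, $\sigma\neq0$. If each extrinsic curvature is taken with the unit normal $\nu$ pointing out of its own region, the Lanczos equations read
\begin{equation}
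K^+_{ij}+K^-_{ij}=4\pi\sigma h_{ij}.
\end{equation}
Thus $K^\pm_{ij}=-\kappa h_{ij}\pm U_{ij}$. The two Gauss equations must give the same intrinsic curvature, so that
\begin{equation}
h_{ik}U_{jl}+h_{jl}U_{ik}-h_{il}U_{jk}-h_{jk}U_{il}=0 .
\end{equation}
Contraction gives $U_{jl}+h_{jl}U^k{}_k=0$, whence $U_{ij}=0$. The Codazzi equation then makes $\kappa$ constant. Since $d\nu=-\kappa\,dZ$ along the throat, the vector $m=\nu+\kappa Z$ is constant, and each region is locally given by
\begin{equation}
m\cdot Z\le\frac{\kappa}{\chi^2},\qquad m\cdot m=1+\frac{\kappa^2}{\chi^2}.
\label{half}
\end{equation}
The boundary of \eqref{half} is a three-dimensional dS space of radius $b=(\chi^2+\kappa^2)^{-1/2}$. Every throat is therefore a portion of \eqref{one}.

Although the complete throat expands, a portion of it can be at rest. Consider the static patch
\begin{equation}
\chi Z=\left(\sqrt{1-r^2}\,\sinh t,\ \sqrt{1-r^2}\,\cosh t,\ \vec r\,\right),\qquad r=|\vec r\,|<1 .
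\label{patch}
\end{equation}
With $r=\tanh\rho$ its metric takes the well-known optical form
\begin{equation}
ds^2=\frac{-dt^2+\gamma}{\chi^2\cosh^2\rho},\qquad \gamma=d\rho^2+\sinh^2\!\rho\,d\Omega^2 .
\label{optical}
\end{equation}
Here $\gamma$ is the metric of hyperbolic space $H^3$, and $\vec r$ are its Klein coordinates. If $m=(0,0,\vec m)$, the throat is the time-independent plane
\begin{equation}
\frac{\vec m}{|\vec m|}\cdot\vec r=\tanh d,\qquad \sinh d=\frac{\kappa}{\chi},
\label{plane}
\end{equation}
at hyperbolic distance $d$ from the centre. Several such planes can enclose the centre and cut away the cosmological horizon altogether.

\section{The static foam}

\subsection{Exact solutions}

Represent $H^3$ by $x\cdot x=-1$, $x^0>0$ in $\R^{3,1}$, and put
\begin{equation}
g_{\mu\nu}=\phi^{-2}\bar g_{\mu\nu},\qquad \bar g=-dt^2+\gamma .
\label{metric}
\end{equation}
With derivatives and norms referring to $\bar g$, the Einstein tensor is
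\begin{equation}
G=\bar G+\frac{2}{\phi}\left(\nabla\nabla\phi-\bar g\,\Box\phi\right)+\frac{3}{\phi^2}(\nabla\phi)^2\,\bar g,\qquad \bar G=-3dt^2+\gamma .
\label{G}
\end{equation}
For positive, locally Lipschitz $\phi$ the curvature is a well-defined distribution \cite{GT}. Eq.~\eqref{G} remains valid by mollification, because $\phi^{-1}\nabla\nabla\phi=\nabla(\phi^{-1}\nabla\phi)+\phi^{-2}\nabla\phi\nabla\phi$.

Let $P\subset H^3$ be a locally finite set, and let $a>0$. We take
\begin{equation}
\phi=\min_{p\in P}\phi_p,\qquad \phi_p=a\cosh\dist(x,p)+\alpha_pe^{t}+\beta_pe^{-t},
\label{phi}
\end{equation}
on the region where $\phi>0$. The constants $\alpha_p,\beta_p$ are bounded, at least one of the two families is independent of $p$, and
\begin{equation}
a^2-4\alpha_p\beta_p=\chi^2 .
\label{constraint}
\end{equation}

Inside the cell where $\phi=\phi_p$, write $\phi=f(x)+F(t)$ with $f=-a\,p\cdot x$. Then $\nabla\nabla f=f\gamma$, $(\nabla f)^2=f^2-a^2$ and $\ddot F=F$. Hence
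\begin{equation}
\nabla\nabla\phi-\bar g\,\Box\phi=(F-2f)\gamma+3f\,dt^2 .
\end{equation}
The first two terms of \eqref{G} add up to $3(F-f)\bar g/\phi$, and so
\begin{equation}
G=-3\left(a^2+\dot F^2-F^2\right)g=-3\left(a^2-4\alpha_p\beta_p\right)g=-\Lambda g .
\label{bulk}
\end{equation}
Being conformally flat, each cell is locally dS.

The interface between the cells $p$ and $q$ is part of the zero set of
\[
w=\phi_p-\phi_q=-a(p-q)\cdot x+\Delta F .
\]
For a constant vector $v$ one has $(\nabla(v\cdot x))^2=v\cdot v+(v\cdot x)^2$. Moreover, $\Delta F$ is a multiple of $e^t$ or of $e^{-t}$. On $w=0$ we therefore get
\begin{equation}
J^2\equiv(\nabla w)^2=a^2(p-q)^2+(\Delta F)^2-(\Delta\dot F)^2=4a^2\sinh^2 d_{pq},
\end{equation}
where $2d_{pq}=\dist(p,q)$. The interface is timelike and $J>0$ is constant.

Near the interface $\phi=(\phi_p+\phi_q-|w|)/2$. The singular part of $\nabla\nabla\phi$ is thus $-J\,\bar\nu\bar\nu\,\bar\delta$, where $\bar\nu$ and $\bar\delta$ are the unit normal and the surface delta function of $\bar g$. The corresponding physical quantities are $h=\phi^{-2}(\bar g-\bar\nu\bar\nu)$ and $\delta=\phi\bar\delta$, so the singular part of \eqref{G} is $2Jh\,\delta$.

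Three or more cells meet only in codimension at least two, since three points of the hyperboloid are never collinear. As $\nabla\phi$ is locally bounded, its flux through a tube of radius $\epsilon$ around these junctions is $O(\epsilon)$, and they carry no source. Altogether,
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}=-8\pi\sum_{\rm throats}\sigma_{pq}\,h_{\mu\nu}\,\delta_{pq},\qquad \sigma_{pq}=-\frac{a\sinh d_{pq}}{2\pi}.
\label{einstein}
\end{equation}
If the data are invariant under a discrete group acting freely on $H^3$, the solution descends to the quotient $X$.

Now put $\alpha_p=\beta_p=0$ and $a=\chi$:
\begin{equation}
ds^2=N^2(-dt^2+\gamma),\qquad N(x)=\frac{1}{\chi\cosh\dist(x,P)} .
\label{static}
\end{equation}
The cells are the Voronoi cells of $P$. Suppose that $\dist(x,P)\le D$ everywhere. Then
\begin{equation}
(\chi\cosh D)^{-1}\le N\le\chi^{-1}.
\label{lapse}
\end{equation}
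The causal structure is that of $\R\times X$ with $X$ complete, so the slices of constant $t$ are Cauchy surfaces and each static observer can exchange signals with every event. Along a causal geodesic with affine parameter $\lambda$, the energy $N^2dt/d\lambda$ is conserved, also at the throats. By \eqref{lapse}, $dt/d\lambda$ is bounded, and so is the spatial velocity. The geodesic cannot leave every compact set in a finite parameter interval. We have proved the following.

\begin{theorem}
Let $\Lambda>0$, let $X$ be a complete hyperbolic three-manifold, and let $P\subset X$ be locally finite with $\dist(\cdot,P)$ bounded. Then \eqref{static} solves Einstein's equations with cosmological constant $\Lambda$. Its only sources are throats with $p_s=-\sigma=\chi\sinh d_{pq}/2\pi$, each a portion of \eqref{one} with $b=1/(\chi\cosh d_{pq})$. The spacetime is static, globally hyperbolic and causally geodesically complete, and its static observers have no horizons.
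\end{theorem}

\subsection{Uniqueness}

We now start without a Killing vector or a conformal ansatz. By a \emph{cell} we mean a connected component of the intersection of finitely many regions \eqref{half} of dS space, each with $\kappa>0$ and each contributing a face. A \emph{foam} is a connected, time-oriented spacetime without boundary, obtained by a locally finite, isometric, face-to-face gluing of cells of finitely many shapes. The angles around each edge must sum to $2\pi$, so that there are no strings. We call a cell \emph{confined} if
\begin{enumerate}
\item[(a)] there is an observer, that is, an inextendible timelike curve of dS space, such that the cell lies both in its chronological past and in its chronological future;
\item[(b)] each face contains an inextendible timelike curve of dS space.
\end{enumerate}
Condition (a) says that no part of the cell is lost behind a horizon, and (b) that no throat begins or ends.

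In global coordinates $\chi Z=(\tan\eta,\ n/\cos\eta)$, with $n\in S^3$, a timelike curve has $|dn/d\eta|<1$. If it is inextendible, $Z/|Z^0|$ tends to null vectors $l_\pm=(\pm1,n_\pm)$ at its two ends. Its past is the set $Z\cdot l_+>0$ and its future the set $Z\cdot l_->0$. For the observer in (a) these sets intersect, so $l_-\ne-l_+$. After a Lorentz transformation $l_\pm\propto(\pm1,1,\vec0\,)$, and the intersection is the patch \eqref{patch}.

Let $l'_\pm$ belong to the curve in (b). That curve lies in the patch, so $l'_\pm\cdot l_\pm\ge0$. Two null vectors with the same time orientation have a negative product unless they are parallel, whence $l'_\pm\propto l_\pm$. Dividing the equation $m\cdot Z=\kappa/\chi^2$ of the face by $|Z^0|$ and passing to the limits, we find
\begin{equation}
m\cdot l_+=m\cdot l_-=0 .
\end{equation}
All faces are therefore of the form \eqref{plane}. The cell is $\R\times Q$, where $Q\subset H^3$ is a convex polyhedron having the centre $p_Q$ of the patch in its interior. Furthermore, $Q$ is compact. Otherwise the cell, which is closed in dS space, would contain a point $\chi Z=(0,0,\vec r\,)$ with $r=1$, contrary to (a).

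An isometry between two faces extends to a linear isometry of the three-dimensional dS spaces containing them. The rays $l_\pm$ are the only directions in which a face goes to infinity, so they are mapped to the corresponding rays of the other face. These rays determine the boost $\partial_t$, and they determine $t$ up to a constant through $e^{2t}\propto Z\cdot l_-/Z\cdot l_+$. Consequently $\partial_t$, $dt$, the lapse and the metric induced by $\gamma$ all agree across each face.

Angles are conformally invariant, so the polyhedra $Q$ fit together into a hyperbolic manifold. It is complete because only finitely many compact shapes occur \cite{WT}. On the universal cover $t$ is globally defined and the polyhedra tile $H^3$.

If $Q$ and $Q'$ are adjacent, continuity of the lapse in \eqref{optical} shows that their common face is equidistant from the distinct points $p_Q$ and $p_{Q'}$. Each $Q$ is thus cut out by bisectors, and contains the Voronoi cell of $p_Q$. The Voronoi cells cover $H^3$ and the polyhedra have disjoint interiors, so the two decompositions coincide. This proves

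\begin{theorem}
If all cells of a foam are confined, its universal cover is the static solution \eqref{static} for some $P\subset H^3$.
\end{theorem}

The sign of $\sigma$ matters. If all faces of a cell had $\kappa<0$, the inequalities defining $Q$ would survive any outward dilation of $\vec r$, and $Q$ could not be compact. Ordinary domain walls cannot confine a cell.

\section{Free particle energy}

A static foam need not look flat. If it is simply connected, then $X=H^3$ and its volume grows exponentially with the radius. By Theorem 2, a confined foam can resemble flat space only if its topology is nontrivial.

We call the solution \eqref{static} a \emph{crystal} if $X$ is connected and $\Z^3$ acts on it freely and properly by isometries preserving $P$, with compact quotient $Y$. Any closed hyperbolic manifold $Y$ with first Betti number $b_1\ge3$, together with any nonempty finite subset, gives a crystal. Examples abound, since every closed hyperbolic three-manifold has finite covers with arbitrarily large $b_1$ \cite{IA}. An explicit one is built in Section 5.

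Let us find the energy of a minimally coupled scalar particle of mass $\mu$ in a crystal. The method, Bloch decomposition in harmonic coordinates, is standard for abelian covers \cite{KS}; we give the estimates because the metric is only Lipschitz. The Klein--Gordon equation is
\begin{equation}
\partial_t^2\psi=N^{-2}\,\mathrm{div}(N^2\nabla\psi)-\mu^2N^2\psi ,
\end{equation}
where the operators refer to $\gamma$. For functions on $Y$ define
\begin{equation}
\langle u\rangle=\frac{\int_YN^2u\,dv_\gamma}{\int_YN^2\,dv_\gamma},\qquad \|u\|^2=\langle|u|^2\rangle,\qquad L^2=\langle N^2\rangle .
\end{equation}

Choose a smooth map $\xi:X\to\R^3$ with $\xi(j\cdot x)=\xi(x)+j$ for $j\in\Z^3$. By the Lax--Milgram lemma we can add periodic functions so that $\mathrm{div}(N^2\nabla\xi^i)=0$. The gradients $\nabla\xi^i$ are periodic, and are bounded by elliptic regularity. The matrix $A^{ij}=\langle\nabla\xi^i\cdot\nabla\xi^j\rangle$ is positive definite, because no nonzero combination of the $\xi^i$ is constant. We introduce the macroscopic coordinates
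\begin{equation}
T=Lt,\qquad y=LA^{-1/2}\xi,\qquad\text{so that}\quad \langle\nabla y^i\cdot\nabla y^j\rangle=L^2\delta^{ij}.
\label{coords}
\end{equation}
They do not depend on $\mu$.

Every square-integrable solution is a superposition of Bloch modes $\psi=e^{-iET+ik\cdot y}u$, with $u$ a function on $Y$ and $k$ in the Brillouin torus. The numbers $L^2E^2$ are the eigenvalues of the quadratic form
\begin{equation}
q[u]=\left\langle|\nabla u+iu\theta|^2+\mu^2N^2|u|^2\right\rangle,\qquad \theta=\nabla(k\cdot y).
\end{equation}
Put $s=k^2+\mu^2$ and $W=|\theta|^2+\mu^2N^2$. Then $\langle W\rangle=L^2s$, and $0\le W\le B^2s$ for a constant $B\ge L$. Write $u=z+v$, with $z$ constant and $\langle v\rangle=0$. The equation for $\xi$ gives $\langle\theta\cdot\nabla v\rangle=0$, whence
\begin{equation}
q[u]=L^2s|z|^2+2\,\mathrm{Re}\big(\bar z\langle Wv\rangle\big)+q[v].
\label{split}
\end{equation}

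Let $\lambda_1>0$ be the first nonzero eigenvalue of $q$ for $k=0$, $\mu=0$. If $B^2s\le\lambda_1/16$, the triangle inequality yields
\begin{equation}
q[v]\ge\left(\sqrt{\lambda_1}-B\sqrt s\right)^2\|v\|^2\ge\frac{\lambda_1}{2}\|v\|^2 .
\end{equation}
By the min-max principle, all eigenvalues but the lowest are at least $\lambda_1/2$. The cross term in \eqref{split} is at most $2B^2s|z|\,\|v\|$ in absolute value, so
\begin{equation}
q[u]\ge\left(L^2s-\frac{4B^4s^2}{\lambda_1}\right)|z|^2+\frac{\lambda_1}{4}\|v\|^2 .
\label{lower}
\end{equation}
Since $L^2s\le\lambda_1/16$, the first coefficient is the smaller one and bounds the lowest eigenvalue from below. The trial function $u=1$ bounds it from above by $L^2s$. With $\ell^2=4B^4/(L^2\lambda_1)$ we obtain
\begin{equation}
(k^2+\mu^2)\left[1-\ell^2(k^2+\mu^2)\right]\le E^2\le k^2+\mu^2 .
\label{dispersion}
\end{equation}
For the eigenfunction with $z=1$, combining \eqref{lower} with $q[u]\le L^2s(1+\|v\|^2)$ gives $\|v\|\le5B^2s/\lambda_1$. The mode is thus a plane wave up to an error of order $s$.

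It remains to exclude other light modes. Choose $k_0>0$ so that $B^2k_0^2\le\lambda_1/32$ and the ball $|k|\le k_0$ embeds in the Brillouin torus. For $\mu=0$, a zero eigenvalue requires $e^{ik\cdot y}u$ to be constant on the connected manifold $X$, which forces $k=0$ in the torus. By continuity and compactness, $E$ has a positive lower bound $E_0\le k_0$ outside the open ball. A mass only raises the eigenvalues, and inside the ball the higher ones exceed $L^2E_0^2$ if $\mu<E_0$.

Finally, $L$, $B$ and $y$ scale as $1/\chi$, while $\lambda_1$ does not depend on $\chi$. We arrive at

\begin{theorem}
For every crystal there are constants $C_1,C_2>0$, depending on $(X,P)$ but not on $\Lambda$, with the following property. Put $\ell=C_1/\sqrt\Lambda$ and $E_0=C_2\sqrt\Lambda$. For each mass $\mu<E_0$, the modes with $0\le E<E_0$ form a single branch, which obeys \eqref{dispersion}.
\end{theorem}

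All light, minimally coupled scalars therefore propagate, to this accuracy, in one and the same Minkowski metric $-dT^2+dy^2$.

\section{The cosmological constant}

\subsection{A foam with a single tension}

So far each throat has had its own value of $\sigma$. We now build a crystal in which all these values coincide.

The face normals of a regular dodecahedron are the cyclic permutations of $(0,\pm1,\pm\varphi)$, with $\varphi=(1+\sqrt5)/2$. The angle between adjacent normals has cosine $1/\sqrt5$. The plane \eqref{plane} has unit normal $(\sinh d,\ \cosh d\ \vec m/|\vec m|)$ in $\R^{3,1}$, so adjacent faces are orthogonal when $d=d_0$, where
\begin{equation}
\tanh^2d_0=\frac1{\sqrt5}.
\label{d0}
\end{equation}
This is the compact right-angled dodecahedron. By Poincar\'e's polyhedron theorem it is a fundamental domain for the group $\Gamma$ generated by the reflections in its faces. The defining relations of $\Gamma$ say that the generators are involutions and that adjacent ones commute. The stabilizer of a point of the dodecahedron is generated by the faces through that point. The tiles are the Voronoi cells of the orbit $P$ of the centre.

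We use Thurston's picture of the dodecahedron as a cube with bisected faces \cite{WT}. Sort the twelve faces into six pairs according to the position and sign of the entry $\varphi$. Each pair corresponds to a face of a Euclidean cube, and faces from opposite pairs are not adjacent. Let $\Gamma_0$ be the reflection group of the cube. Send the two generators of each pair to $(R,0)$ and $(R,1)$ in $\Gamma_0\times\Z_2$, where $R$ is the reflection in the corresponding face of the cube. Adjacent generators have commuting images, so we get a surjective homomorphism
\begin{equation}
\pi:\Gamma\to\Gamma_0\times\Z_2 .
\end{equation}

The three faces at a vertex either belong to three different axes, or consist of one pair and a face from another axis. In both cases their images generate a group of order eight. Hence $\pi$ is injective on all stabilizers, and $X=H^3/\ker\pi$ is a connected hyperbolic manifold.

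The translations in $\Gamma_0$ form a subgroup $\Z^3$ of index 16 in $\Gamma_0\times\Z_2$. It is torsion-free and the stabilizers are finite, so it acts freely on $X$. The quotient consists of 16 dodecahedra, and we have a crystal. Topologically, $X$ is a two-sheeted cover of $\R^3$ branched along three families of lines. From \eqref{d0} and Theorem 1, all throats have the same $b$ and $\sigma$, with
\begin{equation}
\Lambda=\frac{3}{b^2}\left(1-\frac1{\sqrt5}\right),\qquad \sigma=-\frac{5^{-1/4}}{2\pi b}.
\label{values}
\end{equation}
The single-throat relation \eqref{one} allows any $\Lambda$ between $0$ and $3/b^2$. Here $\Lambda$ is fixed, and it is Planckian whenever $b$ is.

\subsection{How $\Lambda$ is hidden}

In any crystal, $N$ attains its maximum $1/\chi$ at the centre of every cell. Observers at the centres are therefore in free fall. Their mutual radar distances are constant, and conservation of the Killing energy shows that they see one another with no redshift, however far apart they are. By \eqref{lapse}, the redshift factor between any two static observers is at most $\cosh D$.

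Since $\Z^3$ acts properly and cocompactly, the \v Svarc--Milnor lemma shows that the space $(X,N^2\gamma)$ is quasi-isometric to $\R^3$. The volume of a large ball is then bounded above and below by multiples of the cube of its radius. A cloud of particles released from a bounded region stays inside the light cone, and so fills a volume $O(T^3)$ at most. Together with Theorems 1 and 3, this gives our main result.

\begin{theorem}
For every $\Lambda>0$ there are exact, static, causally geodesically complete solutions, with no sources other than hyperbolic throats with $p_s=-\sigma$, such that at all times
\begin{enumerate}
\item[(i)] each cell contains a freely falling observer, and these observers have constant mutual distances, no mutual redshift and no horizon;
\item[(ii)] space is infinite, quasi-isometric to $\R^3$, and has cubic volume growth;
\item[(iii)] light, minimally coupled scalar particles with $E\ll\sqrt\Lambda$ satisfy $E^2=k^2+\mu^2$ with a relative error $O(E^2/\Lambda)$.
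\end{enumerate}
Every crystal has these properties. All throats may be given the same tension, as in \eqref{values}.
\end{theorem}

The mechanism can be read off from two identities. In the physical spatial metric the lapse obeys $\Delta N=-\Lambda N$ inside a cell and $\partial_\nu N=-\kappa N$ on its faces. We integrate over $Y$, where each throat is counted from both sides, and get
\begin{equation}
\Lambda\int_YN\,dV=4\pi\sum_{\rm throats}|\sigma|\int N\,dA .
\end{equation}
A throat has active gravitational mass density $\sigma+2p_s=|\sigma|$, and its attraction balances the repulsion of $\Lambda$. The Hamiltonian constraint ${}^3R=2\Lambda+16\pi\sum\sigma\delta$ then gives
\begin{equation}
\int_YN\;{}^3R\,dV=-2\Lambda\int_YN\,dV .
\end{equation}
So the throats do not simply cancel the vacuum energy: the weighted average of the spatial curvature remains of order $\Lambda$. It is the topology of the foam which keeps this curvature from showing at large distances.

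Negative energy cannot be avoided by passing to another smooth static model. Take any smooth metric $\phi^{-2}(-dt^2+\gamma)$ on $\R\times Y$, with $\phi$ independent of $t$, $\gamma$ arbitrary, $Y$ closed and $b_1(Y)\ge3$. The null energy condition reads
\begin{equation}
\mathrm{Ric}_\gamma+\frac2\phi\nabla\nabla\phi=\mathrm{Ric}_\gamma+\nabla\nabla f+\frac12\,df\otimes df\ge0,\qquad f=2\ln\phi .
\end{equation}
Wylie \cite{WW} proved that this inequality on a closed three-manifold implies $b_1\le3$, with equality only if $\gamma$ is flat and $f$ constant. The spacetime is then flat, and $8\pi T_{\mu\nu}=\Lambda g_{\mu\nu}$ removes $\Lambda$ point by point, leaving nothing to hide.

\subsection{Relaxation and decay}

We return to the time-dependent solutions \eqref{phi}. They are exact, so no linearization is involved.

First take $a=\chi$, $\alpha_p=0$, and any numbers $\beta_p$ with $\sup|\beta_p|<\chi$, one for each cell of the crystal. They need not be periodic and may be chosen at random. Then $\phi$ lies between two positive constants for $t\ge0$, and the local Hubble rate of the slices in the cell $p$ is
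\begin{equation}
H_p=-\partial_t\phi=\beta_pe^{-t}.
\end{equation}
Initially each cell expands or contracts at its own rate, which may be of order $\sqrt\Lambda$, as in Carlip's picture. The tension between two given cells is unchanged by \eqref{einstein}, although junctions may split and new throats may be present. Since $|\phi-1/N|\le\sup|\beta_p|\,e^{-t}$, the metric converges uniformly and exponentially to \eqref{static}. We thus have an infinite-dimensional family of inhomogeneous, non-static solutions which neither inflate nor collapse in the future.

Next take $a=\chi$, $\beta_p=0$ and $\alpha_p=\alpha$, with $|\alpha|<\chi$. The throats and their tensions are those of the static solution, and the data at $t=0$ approach the static data as $\alpha\to0$. If $\alpha>0$, every future-directed timelike curve from $t=0$ has length at most $\int_0^\infty dt/(\alpha e^t)=1/\alpha$, and the foam collapses. If $\alpha<0$, then $\phi$ vanishes at the centres at $t=\ln(\chi/|\alpha|)$. The central observers reach this value only after infinite proper time, and the cells inflate. Every static foam of Theorem 1 is therefore unstable, with growth rate $\chi$ in the proper time of the centres.

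Finally, suppose that $\Lambda\ge0$ and $\sigma<0$ are both prescribed. The dodecahedral foam still exists, with $a=2\pi|\sigma|/\sinh d_0$ and uniform $\alpha,\beta$ satisfying \eqref{constraint}. For $\Lambda=0$ it is a network of the Minkowski throats of \cite{HC}. Unless \eqref{values} holds, however, $\alpha\beta\ne0$, and the solution inflates or collapses.

\section{Conclusions}

We have extended the hyperbolic wormhole from one spherical throat to exact networks without symmetry, and classified the networks whose cells are confined. The crystals among them hide an arbitrarily large positive $\Lambda$ for all time, as judged by freely falling observers, redshifts, volumes and low-energy scalar waves. The throats stop the expansion, while the topology conceals the remaining curvature.

This is an existence result and does not solve the cosmological constant problem. The throats violate the null energy condition, the static state is unstable, and a single species of throat must have its tension tuned to $\Lambda$. The effective Minkowski metric has been derived only for minimally coupled test scalars of long wavelength. Whether gravitational perturbations obey macroscopic Einstein equations, and whether another kind of throat matter can stabilize the foam, remain open.

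\begin{thebibliography}{99}
\bibitem{C1} S. Carlip, Phys. Rev. Lett. 123, 131302 (2019), arXiv:1809.08277; \emph{How to hide a cosmological constant}, arXiv:1905.05216.
\bibitem{JW} J. A. Wheeler, Phys. Rev. 97, 511 (1955).
\bibitem{BP} M. Burkhart and D. Pollack, arXiv:1907.00295.
\bibitem{WU} Q. Wang and W. G. Unruh, arXiv:1911.06110.
\bibitem{C2} S. Carlip, \emph{Reply to Wang and Unruh}, arXiv:2008.10701.
\bibitem{C3} S. Carlip, \emph{Midisuperspace foam and the cosmological constant}, arXiv:2106.09751; \emph{Spacetime foam: a review}, arXiv:2209.14282.
\bibitem{MV} M. Visser, Phys. Rev. D 39, 3182 (1989); Nucl. Phys. B 328, 203 (1989).
\bibitem{RS} I. H. Redmount and W.-M. Suen, Phys. Rev. D 47, R2163 (1993); Phys. Rev. D 49, 5199 (1994).
\bibitem{HC} H. Culetu, \emph{Hyperbolic vacuum decay}, arXiv preprint (May 2019).
\bibitem{IS} J. Ipser and P. Sikivie, Phys. Rev. D 30, 712 (1984).
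\bibitem{CS} C. Cs\'aki and Y. Shirman, \emph{Brane junctions in the Randall--Sundrum scenario}, arXiv:hep-th/9908186.
\bibitem{NK} N. Kaloper, \emph{Crystal manyfold universes in AdS space}, arXiv:hep-th/9912125.
\bibitem{MD} M. J. Duff et al., \emph{A lattice universe from M-theory}, arXiv:astro-ph/9712301.
\bibitem{BK} S. Bernadotte and F. R. Klinkhamer, \emph{Bounds on length scales of classical spacetime foam models}, arXiv:hep-ph/0610216.
\bibitem{CFHH} T. Coudarchet, B. Freivogel, B. Hassfeld and A. Hebecker, arXiv:2608.00159, Section 3.1.
\bibitem{GT} R. Geroch and J. Traschen, Phys. Rev. D 36, 1017 (1987).
\bibitem{WT} W. P. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes (1980); \emph{Three-Dimensional Geometry and Topology}, Vol. 1, Princeton University Press (1997).
\bibitem{IA} I. Agol, \emph{The virtual Haken conjecture}, Doc. Math. 18, 1045 (2013).
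\bibitem{KS} M. Kotani and T. Sunada, Commun. Math. Phys. 209, 633 (2000).
\bibitem{WW} W. Wylie, \emph{A warped product version of the Cheeger--Gromoll splitting theorem}, arXiv:1506.03800, Theorem 1.5.
\end{thebibliography}

\end{document}
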